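\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\title{A short proof of the Doty--Giaquinto presentation of the Schur
algebra $S(2,d)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newenvironment{pf}{{\em Proof.}}{\hfill$\square$\par\medskip}
\newenvironment{xlem}{{\bf Lemma\ }\em}{\par\medskip}
\newenvironment{xthm}{{\bf Theorem\ }\em}{\par\medskip}
\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0mm}{\baselineskip}{-\fontdimen2\font}{\normalfont\normalsize\bfseries}}
\makeatother
\numberwithin{equation}{subsection}
\renewcommand{\theequation}{\alph{equation}}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{{\sf GL}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sltwo}{\mathfrak{sl}_2}

\begin{document}
\maketitle

\begin{abstract}
Doty and Giaquinto showed that the Schur algebra $S_\Q(2,d)$ is the
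quotient of $U(\sltwo)$ by a single polynomial in $h$, and that the PBW
monomials of degree at most $d$ form a basis of it. We deduce this from
two short lemmas. One is a commutator computation modulo terms of lower
degree. The other is the $d$th tensor power of a factorization of a
$2\times2$ matrix. The second lemma also gives their integral basis and
their reduction formulas, without any induction.
\end{abstract}

\section{Introduction}

Let $E$ be a vector space over $\Q$ with basis $v_1,v_2$, let $E_\Z$ be
the lattice spanned by this basis, and fix an integer $d\ge0$. The Schur
algebra $S(2,d)$ is the span in $\End(E^{\otimes d})$ of the operators
$g^{\otimes d}$ with $g\in\GL_2(\Q)$. Its integral form $S_\Z(2,d)$ is
the ring of endomorphisms of $E_\Z^{\otimes d}$ that commute with all
permutations of the tensor factors (see \cite{Green}). The Lie algebra
$\gl_2$ also acts on $E^{\otimes d}$, a matrix $X$ acting as
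$$
\bar X=\sum_{i=1}^d 1^{\otimes(i-1)}\otimes X\otimes1^{\otimes(d-i)}.
$$
In terms of matrix units, put $e=e_{12}$, $f=e_{21}$, $H_i=e_{ii}$ and
$h=H_1-H_2$. The main theorem of Doty and Giaquinto \cite{DG} says that
this action maps $U(\sltwo)$ onto $S(2,d)$, that the minimal polynomial
of $\bar h$, evaluated at $h$, generates the kernel, and that the
monomials $f^ah^be^c$ with $a+b+c\le d$ give a basis of the quotient.

The proof in \cite{DG} straightens monomials in divided powers and
binomial coefficients, keeping track of both degree and height, and then
quotes the dimension of $S(2,d)$. The integral results there take two
further inductions and a theorem of Donkin. Later treatments, which
reach the quantum case and higher rank, use weight idempotents
\cite{DG:quantum,DG:general} or the construction of Beilinson, Lusztig
and MacPherson \cite{BLM,DP}. The shortest route to the presentation
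that we know of is Doty's \cite[\S\S3, 6]{Doty}. One shows that the
presented algebra has finite dimension, applies complete reducibility
and the classification of simple modules, and compares with the
decomposition of tensor space. That argument does not produce the
truncated basis.

Here we obtain the presentation and the basis together, by linear
algebra alone. Lemma \ref{span} says that the monomials of degree at
most $d$ span the presented algebra, and Lemma \ref{gauss} says that
their images span $S(2,d)$. We use neither complete reducibility, nor
Schur--Weyl duality, nor the Poincar\'e--Birkhoff--Witt theorem, and no
proof below depends on a quoted result. The main theorem is proved in
\ref{main}. The rest of the paper recovers the other theorems of
\cite{DG}.

The ingredients have precedents. The commutator in Lemma \ref{span} is
the one behind \cite[Theorem 4.5]{DG}. We retain only its leading term,
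a standard device for enveloping algebras, and this removes the need for
the preparatory lemmas and for the height. Bases of orbit sums go back
to Schur (see \cite{Green}), and symmetric tensors have been filtered by
the number of factors different from $1$ in, for example,
\cite[\S3.3]{Kalinov}. Triangular relations between monomials and orbit
sums are central to \cite{BLM}. The matrix identities we use are the
Gauss decomposition and the usual expression of a diagonal matrix by
elementary ones \cite[\S3]{Steinberg}. We have not seen the Gauss
decomposition used, as it is in Lemma \ref{gauss}, to derive the
truncated basis and the reduction formulas.

\section{Statement of results}

The five theorems below are due to Doty and Giaquinto, and are numbered
as in \cite{DG}. Algebras are associative with $1$, and $[X,Y]=XY-YX$.
In each presentation a generator $X$ corresponds to the operator
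$\bar X$. The first theorem is the main one.

\subsection{}\label{T1}
\begin{xthm}
The $\Q$-algebra $S(2,d)$ has generators $e,f,h$ and defining relations
\begin{gather}
[h,e]=2e,\qquad [e,f]=h,\qquad [h,f]=-2f,\label{T1:a}\\
(h+d)(h+d-2)\cdots(h-d+2)(h-d)=0.\label{T1:b}
\end{gather}
The monomials $f^ah^be^c$ with $a+b+c\le d$ form a basis.
\end{xthm}

\noindent The next two theorems replace $h$ by $H_1$ or $H_2$.

\subsection{}\label{T2}
\begin{xthm}
The $\Q$-algebra $S(2,d)$ has generators $e,f,H_1$ and defining relations
$$
[H_1,e]=e,\quad [e,f]=2H_1-d,\quad [H_1,f]=-f,\quad
\textstyle\prod_{j=0}^d(H_1-j)=0.
$$
The monomials $e^aH_1^bf^c$ with $a+b+c\le d$ form a basis.
\end{xthm}

\subsection{}\label{T3}
\begin{xthm}
The $\Q$-algebra $S(2,d)$ has generators $e,f,H_2$ and defining relations
$$
[H_2,e]=-e,\quad [e,f]=d-2H_2,\quad [H_2,f]=f,\quad
\textstyle\prod_{j=0}^d(H_2-j)=0.
$$
The monomials $f^aH_2^be^c$ with $a+b+c\le d$ form a basis.
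\end{xthm}

\noindent For the integral results, write $T^{(m)}=T^m/m!$ and
$\binom Tm=T(T-1)\cdots(T-m+1)/m!$, and for $a,b,c\ge0$ set
$$
M(a,b,c)=\bar f^{(a)}\binom{\bar H_2}{b}\bar e^{(c)},\qquad
M'(a,b,c)=\bar e^{(a)}\binom{\bar H_1}{b}\bar f^{(c)}.
$$

\subsection{}\label{T4}
\begin{xthm}
The ring $S_\Z(2,d)$ is generated by the $\bar e^{(m)}$ and
$\bar f^{(m)}$, $m\ge0$. The $M(a,b,c)$ with $a+b+c\le d$ form a
$\Z$-basis of it, and so do the $M'(a,b,c)$ with $a+b+c\le d$.
\end{xthm}

\subsection{}\label{T5}
\begin{xthm}
If $s=a+b+c-d$ is positive, then
$$
M(a,b,c)=\sum_{k=s}^{\min(a,c)}(-1)^{k-s}\binom{k-1}{s-1}\binom{b+k}{k}
M(a-k,b+k,c-k),
$$
and the same formula holds for $M'$.
\end{xthm}

\noindent The hypothesis $s>0$ is the one under which the formula is
proved in \cite[6.2]{DG}. When $s\le0$ the left side is already a basis
element.

\section{Tensor space}

In this section we write down an evident basis of $S(2,d)$ and compare
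it with the elements $M(a,b,c)$.

\subsection{}\label{orbit}
We identify $\End(E^{\otimes d})$ with $\End(E)^{\otimes d}$. The
operators commuting with permutations of the factors are then the
symmetric tensors. With commuting indeterminates $x,y,z$, define
operators $\xi(a,b,c)$ by
\begin{equation}\label{orbit:a}
(1+xf+yH_2+ze)^{\otimes d}=\sum_{a,b,c\ge0}x^ay^bz^c\,\xi(a,b,c).
\end{equation}
Thus $\xi(a,b,c)$ is the sum of all tensors having $a$ factors $f$,
$b$ factors $H_2$, $c$ factors $e$, and $1$ in the remaining places. It
is zero if $a+b+c>d$.

The matrices $1,f,H_2,e$ form a $\Z$-basis of $\End(E_\Z)$. Hence the
$\xi(a,b,c)$ with $a+b+c\le d$ are the orbit sums of the symmetric group
on a $\Z$-basis of $\End(E_\Z)^{\otimes d}$. So they form a $\Z$-basis
of $S_\Z(2,d)$, and a $\Q$-basis of the space of symmetric tensors.

That space is $S(2,d)$. Indeed, it contains every $g^{\otimes d}$.
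Conversely, a linear form vanishing on $S(2,d)$ kills the polynomial
\eqref{orbit:a} at every rational point where the determinant $1+y-xz$
is nonzero, and therefore kills all its coefficients.

\subsection{}\label{gauss}
\begin{xlem}
For all $a,b,c\ge0$,
\begin{align}
M(a,b,c)&=\sum_{k=0}^{\min(a,c)}\binom{b+k}{k}\,\xi(a-k,b+k,c-k),
\label{gauss:a}\\
\xi(a,b,c)&=\sum_{k=0}^{\min(a,c)}(-1)^k\binom{b+k}{k}\,M(a-k,b+k,c-k).
\label{gauss:b}
\end{align}
The $M(a,b,c)$ with $a+b+c\le d$ form a $\Z$-basis of $S_\Z(2,d)$ and a
$\Q$-basis of $S(2,d)$.
\end{xlem}

\begin{pf}
Let $W_j$ be the span of the basis tensors of $E^{\otimes d}$ in which
$v_2$ occurs exactly $j$ times, so that $\bar H_2$ acts on $W_j$ as $j$.
We have
\begin{equation}\label{gauss:c}
\begin{gathered}
\sum_a x^a\bar f^{(a)}=(1+xf)^{\otimes d},\qquad
\sum_c z^c\bar e^{(c)}=(1+ze)^{\otimes d},\\
\sum_b y^b\binom{\bar H_2}{b}=(1+yH_2)^{\otimes d}.
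\end{gathered}
\end{equation}
The first two hold because $\exp\bar X=(\exp X)^{\otimes d}$ for
nilpotent $X$, and $e^2=f^2=0$ in $\End(E)$. In the third, both sides
act on $W_j$ as $(1+y)^j$. Now take the $d$th tensor power of the
matrix identity
$$
(1+xf)(1+yH_2)(1+ze)=\begin{bmatrix}1&z\\x&1+y+xz\end{bmatrix}
=1+xf+(y+xz)H_2+ze.
$$
By \eqref{gauss:c} and \ref{orbit}\eqref{orbit:a}, the result is
$$
\sum x^ay^bz^c\,M(a,b,c)=\sum x^a(y+xz)^bz^c\,\xi(a,b,c).
$$
Comparing coefficients gives \eqref{gauss:a}. Doing so after replacing
$y$ by $y-xz$ gives \eqref{gauss:b}. Neither formula increases
$a+b+c$, so the $M(a,b,c)$ and the $\xi(a,b,c)$ with $a+b+c\le d$ have
the same $\Z$-span. The two families have the same size, and the last
claim follows from \ref{orbit}.
\end{pf}

\section{The algebra $\B_d$}

Let $\B_d$ be the $\Q$-algebra defined by the generators and relations
of Theorem \ref{T1}. In this section $e,f,h$ denote its generators.

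\subsection{}\label{span}
\begin{xlem}
The monomials $f^ah^be^c$ with $a+b+c\le d$ span $\B_d$.
\end{xlem}

\begin{pf}
Let $F_m$ be the span of all products of at most $m$ generators. The
commutator of two generators lies in the span of the generators. Hence
$[e,F_m]\subseteq F_m$ and $[f,F_m]\subseteq F_m$, and reordering a
product of $m$ generators changes it by an element of $F_{m-1}$. In
particular, $F_m$ is spanned by the $f^ah^be^c$ with $a+b+c\le m$. So it
suffices to show that
$$
f^ah^be^c\in F_d\qquad\text{whenever } a+b+c=d+1,
$$
for then $F_{d+1}=F_d$, and $F_d$ is a left ideal containing $1$.

We use descending induction on $b$. The case $b=d+1$ is relation
\ref{T1}\eqref{T1:b}. If $b\le d$, the Leibniz rule gives, modulo $F_d$,
\begin{align*}
[f,\,f^{a-1}h^{b+1}]&\equiv 2(b+1)\,f^ah^b &&\text{if } c=0,\\
[e,\,f^ah^{b+1}e^{c-1}]&\equiv a\,f^{a-1}h^{b+2}e^{c-1}
-2(b+1)\,f^ah^be^c &&\text{if } c>0.
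\end{align*}
(In the first line $a>0$. In the second, the term with coefficient $a$
is absent if $a=0$.) Every monomial here other than $f^ah^be^c$ has
degree $d+1$ and a larger exponent of $h$, so it lies in $F_d$ by
induction. The two commutators therefore lie in $F_d$ as well, and hence
so does $f^ah^be^c$.
\end{pf}

\section{Identifications}

We now combine the two lemmas to prove Theorems \ref{T1}, \ref{T2} and
\ref{T3}.

\subsection{}\label{main}
{\em Proof of Theorem \ref{T1}.}
The operators $\bar e,\bar f,\bar h$ are symmetric tensors, so they lie
in $S(2,d)$. They satisfy \ref{T1}\eqref{T1:a} because $X\mapsto\bar X$
preserves brackets. They satisfy \ref{T1}\eqref{T1:b} because $\bar h$
acts on $W_j$ as $d-2j$, for $0\le j\le d$. This gives a homomorphism
$\B_d\to S(2,d)$. Its image contains $\bar H_2=(d-\bar h)/2$, and hence
every $M(a,b,c)$, so it is onto by Lemma \ref{gauss}.

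By Lemma \ref{span} the monomials $f^ah^be^c$ with $a+b+c\le d$ span
$\B_d$, and by \ref{orbit} their number is $\dim S(2,d)$. So the
homomorphism is bijective and these monomials form a basis.
\hfill$\square$

\subsection{}\label{variants}
{\em Proof of Theorems \ref{T2} and \ref{T3}.}
The substitutions $h=2H_1-d$ and $h=d-2H_2$ turn the relations of
Theorem \ref{T1} into nonzero multiples of those of Theorems \ref{T2}
and \ref{T3}. For every $m$ the elements $1,h,\dots,h^m$ and
$1,H_2,\dots,H_2^m$ have the same span, which gives the basis in Theorem
\ref{T3}.

Let $\tau\in\End(E)$ exchange $v_1$ and $v_2$. Conjugation by
$\tau^{\otimes d}$ preserves $S(2,d)$ and $S_\Z(2,d)$, and it exchanges
$\bar e$ with $\bar f$ and $\bar H_1$ with $\bar H_2$. It carries the
basis in Theorem \ref{T3} to the one in Theorem \ref{T2}.
\hfill$\square$

\section{Integral reduction}

Conjugation by $\tau^{\otimes d}$ takes $M(a,b,c)$ to $M'(a,b,c)$, so in
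Theorems \ref{T4} and \ref{T5} we need only treat $M$.

\subsection{}\label{integral}
{\em Proof of Theorem \ref{T4}.}
The basis was found in Lemma \ref{gauss}. Let $R$ be the ring generated
by the $\bar e^{(m)}$ and $\bar f^{(m)}$. By \ref{gauss}\eqref{gauss:c}
it is contained in $S_\Z(2,d)$. For equality it suffices to show that
$R$ contains every $\binom{\bar H_2}{b}$.

With $t$ an indeterminate, consider the $2\times2$ matrix
$$
w(t)=(1+te)(1-t^{-1}f)(1+te)=te-t^{-1}f .
$$
Then $w(t)w(-1)=tH_1+t^{-1}H_2$. By \ref{gauss}\eqref{gauss:c},
$w(t)^{\otimes d}$ and $w(-1)^{\otimes d}$ lie in $R[t,t^{-1}]$.
Therefore so does their product, which is $\sum_jt^{d-2j}1_j$, where
$1_j$ is the projection of $E^{\otimes d}=\bigoplus_i W_i$ onto $W_j$.
Thus every $1_j$ lies in $R$, and so does
$\binom{\bar H_2}{b}=\sum_j\binom jb1_j$.
\hfill$\square$

\subsection{}\label{reduction}
{\em Proof of Theorem \ref{T5}.}
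Put $m=\min(a,c)$. For $0\le k\le m$, let $M_k$ and $\xi_k$ be the
values of $M$ and $\xi$ at $(a-k,b+k,c-k)$. The entries of this triple
add up to $d+s-k$, so $\xi_k=0$ for $k<s$. Applying
\ref{gauss}\eqref{gauss:a} and then \ref{gauss}\eqref{gauss:b}, we get
\begin{align*}
M_0=\sum_{j=s}^m\binom{b+j}{j}\xi_j
&=\sum_{j=s}^m\sum_{k=j}^m(-1)^{k-j}\binom{b+j}{j}\binom{b+k}{k-j}M_k\\
&=\sum_{k=s}^m\binom{b+k}{k}M_k\sum_{j=s}^k(-1)^{k-j}\binom kj .
\end{align*}
By Pascal's rule the inner sum telescopes to
$(-1)^{k-s}\binom{k-1}{s-1}$.
\hfill$\square$

\end{document}
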